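# Compactness for U(1) Seiberg–Witten systems in dimension 4 by way of the tensor $a\otimes a^\dagger$

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We give a short proof of Taubes's theorem on divergent sequences of solutions to U(1) Seiberg–Witten systems on a closed 4-manifold. The gauge invariant tensor $a\otimes a^\dagger$ obeys an elliptic system and a Caccioppoli inequality, and neither involves the anti-self-dual curvature. These give a uniform Hölder bound without a frequency function. They also give smooth convergence away from the singular set, for Clifford modules of any rank.

# 1. Introduction

Taubes [T1] determined what happens to a sequence of solutions to a U(1) Seiberg–Witten system when the spinors are unbounded in $L^2$. Most of his proof goes to controlling the effect of the anti-self-dual curvature on a frequency function. This paper reproves the theorem, with stronger convergence, using equations from which that curvature is absent.

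## a) The equations

Let $X$ be a closed, connected, oriented Riemannian 4-manifold. (Connectedness is tacit in [T1]; without it the set $Z$ below could contain a component.) A *self-dual Clifford module* consists of Hermitian bundles $\mathbb S^\pm$ of equal rank, unitary connections $\nabla$ on them, and a parallel map $\mathfrak c:T^*X\to\mathrm{Hom}(\mathbb S^+,\mathbb S^-)$ such that

- $\mathfrak c^\dagger(x)\mathfrak c(y)+\mathfrak c^\dagger(y)\mathfrak c(x)=2\langle x,y\rangle$;
- the map $\mathrm{cl}(x\wedge y)=\mathfrak c^\dagger(x)\mathfrak c(y)-\mathfrak c^\dagger(y)\mathfrak c(x)$ vanishes on $\Lambda^-$.

Fix such a module, and write $\mathcal R^\nabla$ for the curvature of $\mathbb S^+$. Fix also a Hermitian line bundle $E$ and an imaginary self-dual 2-form $\omega$. The equations for a number $r$, a Hermitian connection $A$ on $E$ and a section $a$ of $\mathbb S^+\otimes E$ are

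$$F_A^+=-\tfrac14r^2\,\mathrm{cl}^\dagger(a\otimes a^\dagger)+\omega,\qquad D_Aa=0,\qquad \int_X|a|^2=1,\tag{1.1}$$

where $D_A=\mathfrak c(\nabla_A)$.

## b) The theorem

**Theorem 1.1**: *Let $(r_n,A_n,a_n)$ be solutions to (1.1) with $r_n\to\infty$. After passing to a subsequence, there exist:*

- *A closed, nowhere dense set $Z\subset X$.*
- *A smooth Hermitian connection $\hat A$ on $E|_{X-Z}$ and a smooth section $v$ of $(\mathbb S^+\otimes E)|_{X-Z}$ with these properties:*

  a) *$|v|$, extended by zero on $Z$, is Hölder continuous on $X$.*

  b) *$|\nabla_{\hat A}v|$, extended by zero on $Z$, is in $L^2(X)$.*

  c) *$D_{\hat A}v=0$, $\ \mathrm{cl}^\dagger(v\otimes v^\dagger)=0$, and $v^\dagger\nabla_{\hat A}v=(\nabla_{\hat A}v)^\dagger v$.*

  d) *$F_{\hat A}=-|v|^{-2}\big((\nabla_{\hat A}v)^\dagger\wedge\nabla_{\hat A}v+v^\dagger\mathcal R^\nabla v\big)$.*
- *Hermitian automorphisms $g_n$ of $E|_{X-Z}$ such that $(g_n(A_n),g_na_n)\to(\hat A,v)$ in $C^\infty$ on compact subsets of $X-Z$.*

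*On all of $X$, moreover, $|a_n|\to|v|$ in $C^0$ and in $L^2_1$, and $|\nabla_{A_n}a_n|\to|\nabla_{\hat A}v|$ in $L^2$.*

This contains Theorem 1.1 of [T1], which asserts weak $L^2_1$ convergence of the connections and $L^2_2$ convergence of the spinors in place of $C^\infty$ convergence.

## c) Earlier work

Haydys and Walpuski [HW] proved the 3-dimensional theorem, and Walpuski and Zhang [WZ] extended it. Like [T1], these papers get their main estimate from Almgren's frequency function [Al]. Parker [P] starts from Taubes's theorem and improves the convergence to $C^\infty$ for two spinors. His Remark 1.6 explains why his method does not apply to more.

No result of those papers is assumed here, but the following ideas are borrowed.

- Equation (2.3), the equation for the curvature in Section 2b and the first bullet of Lemma 2.1 are in [T1]. Bounding $|F_A|$ by adding a multiple of $|a|^2$ follows [T3].
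- The alternative "the maximum drops or the energy is small" comes from the theory of harmonic maps [GH]. So do harmonic approximation and cone splitting [S]. The system in Section 4 resembles the penalized equation of [CS].
- The fact that the energy of a Fueter map is a boundary term is used in [HNS]. Li, Parise and Zhang [LPZ] use an identity of this kind to obtain Hölder regularity for $\mathbb Z/2$ harmonic spinors. Our Caccioppoli inequality has the same origin, but it holds before taking the limit.
- Using a frequency function to show that $Z$ is nowhere dense follows [T2].
- Multiplicities along $Z$ are studied in [H], and limits of the curvature on Kähler surfaces in [Th]. These are the closest relatives of Section 6.

## d) Contents and an outline of the proof

The remaining sections are:

2. Identities and first bounds
3. The Hölder estimate
4. Convergence
5. The set $Z$ is nowhere dense
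6. The flux around $Z$
7. Proof of Theorem 1.1

Put $Q=a\otimes a^\dagger$, a section of the fixed bundle $\mathrm{End}(\mathbb S^+)$. The proof rests on three observations.

OBSERVATION 1: *On a ball where $|a|$ is nearly constant and $r$ is large, $Q$ is nearly harmonic.*

OBSERVATION 2: *On such a ball, the Dirac equation bounds the energy by the mean square oscillation of $Q$, up to a small error.*

Together these make the energy decay from one scale to the next. The resulting Hölder bound, Proposition 3.1, takes the place of Sections 3–9 of [T1].

OBSERVATION 3: *Where $a\ne0$, the Dirac equation determines $\nabla_Aa$ from $a$ and $\nabla Q$.*

So $Q$ solves a closed elliptic system there, and smooth convergence follows without gauge fixing.

Sections 2–5 prove the whole theorem except for one point: the limit lives on a line bundle that is identified with $E$ only over each compact subset of $X-Z$. At the corresponding point, [T1] refers to the usual patching argument (Part 4 of the proof of Proposition 10.10). A reader who grants that step can stop after Section 5.

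We prove the step in Sections 6 and 7, because patching alone does not suffice for an arbitrary closed set. For example, the complement of a solenoid in $S^3$ carries nontrivial line bundles that are trivial over every compact subset.

## e) Conventions and standard tools

Indices refer to an oriented orthonormal frame $\{e^i\}$, and repeated indices are summed. We write $\langle x,y\rangle=x^\dagger y$, abbreviate $\nabla_A$ to $\nabla$, and set $\Delta=-\nabla^\dagger\nabla$. Throughout, $r\ge1$. The constants $\kappa$ and $c_0$ do not depend on the solution, and $c_0$ may grow from line to line.

The *rescaling* of a solution at $(p,\rho)$ with *height* $\lambda$ multiplies the metric by $\rho^{-2}$, replaces $a$ by $a/\lambda$, and replaces $r$ by $\lambda\rho r$. It preserves the first two equations in (1.1). We view it on a ball in $\mathbb R^4$, using Gaussian coordinates at $p$ and a radially parallel frame for $\mathbb S^\pm$. On each fixed ball, the metric and Clifford module are then flat, and $\omega$ is zero, up to $O(\rho^2)$ in every $C^k$.

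Besides linear elliptic estimates and the Sobolev theorems, we use the following facts. In the second and third, $w\ge0$ is Lipschitz on $B_4\subset\mathbb R^4$ and the metric is close to Euclidean.

- *Kato's inequality*: if $\Delta y=Wy+f$ with $W$ a real function, then $\Delta|y|\ge W|y|-|f|$ weakly.
- *Mean value inequality* [HL, Theorem 4.1]: if $\Delta w\ge-c_0w$, then $\sup_{B_1}w\le c_0\int_{B_2}w$.
- *Weak Harnack inequality* [GT, Theorem 8.18]: if $\Delta w\le\epsilon$ for a constant $\epsilon\ge0$, then $\int_{B_2}w\le c_0(\inf_{B_1}w+\epsilon)$.
- *Morrey's lemma* [GT, Theorem 7.19]: a bound $\int_{B_\rho}|df|^2\le c_0\rho^{2+2\alpha}$ on all small balls bounds the $C^{0,\alpha}$ seminorm of $f$.

# 2. Identities and first bounds

## a) The equations for $Q$

Write $\mathfrak c^\dagger(e^i)\mathfrak c(e^j)=\delta_{ij}+\sigma_{ij}$. The endomorphisms $\sigma_{ij}$ are anti-Hermitian, and they are antisymmetric and self-dual in $(i,j)$. The first two equations in (1.1) say that

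$$(F_A^+)_{ij}=\tfrac12r^2\langle a,\sigma_{ij}a\rangle+\omega_{ij},\qquad \nabla_ia+\sigma_{ij}\nabla_ja=0.\tag{2.1}$$

The Hermitian endomorphisms $(\tau_1,\tau_2,\tau_3)=(i\sigma_{23},i\sigma_{31},i\sigma_{12})$ obey $\tau_b\tau_c+\tau_c\tau_b=2\delta_{bc}$. Let $\mu=\mu(a)$ be the section of $\Lambda^+$ with components $\mu_b=\langle a,\tau_ba\rangle=\mathrm{tr}(\tau_bQ)$. Define the energy density

$$\mathfrak e=|\nabla a|^2+r^2|\mu|^2 .$$

The Weitzenböck formula is $D_A^\dagger D_A=-\Delta-\frac12\sigma_{ij}(F_A^+)_{ij}+\mathfrak R_0$, where $\mathfrak R_0=-\frac12\sigma_{ij}\mathcal R^\nabla_{ij}$. Hence $\Delta a=r^2\mu_b\tau_ba+\mathfrak Ra$, with $\mathfrak R$ a fixed Hermitian endomorphism. The product rule gives

$$\Delta Q=r^2\mu_b(\tau_bQ+Q\tau_b)+G,\qquad G=2\nabla_ia\otimes(\nabla_ia)^\dagger+\mathfrak RQ+Q\mathfrak R.\tag{2.2}$$

Taking the trace, and the trace against $\tau_b$, gives

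$$\tfrac12\Delta|a|^2=\mathfrak e+\langle a,\mathfrak Ra\rangle,\tag{2.3}$$

$$(\Delta\mu)_b=2r^2|a|^2\mu_b+\mathrm{tr}(\tau_bG).\tag{2.4}$$

By Kato's inequality,

$$2r^2|a|^2|\mu|\le\Delta|\mu|+c_0|G|.\tag{2.5}$$

Next let $J=\langle a,\nabla a\rangle-\langle\nabla a,a\rangle$. The Dirac equation in (2.1) and the definition of curvature give

$$J_i=-\mathrm{tr}(\sigma_{ij}\nabla_jQ),\qquad \tfrac12dJ=|a|^2F_A+(\nabla a)^\dagger\wedge\nabla a+a^\dagger\mathcal R^\nabla a.\tag{2.6}$$

We have $(\nabla_iQ)a=|a|^2\nabla_ia+\langle\nabla_ia,a\rangle a$ and $2\langle\nabla_ia,a\rangle=\nabla_i|a|^2-J_i$. So, where $a\ne0$,

$$\nabla_ia=T_ia,\qquad T_i=(\mathrm{tr}\,Q)^{-1}\Big(\nabla_iQ-\tfrac12\mathrm{tr}(\nabla_iQ+\sigma_{ij}\nabla_jQ)\Big).\tag{2.7}$$

## b) First bounds

**Lemma 2.1**: *There is a constant $\kappa$ such that every solution to (1.1) obeys:*

- *$\int_X\mathfrak e\le\kappa$ and $\int_X|F_A|^2\le\kappa r^2$.*
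- *$|a|\le\kappa$ and $|F_A|\le\kappa r^2$.*
- *$\int_{\{|a|\le s\}}\mathfrak e\le\kappa s$ for all $s>0$.*

***Proof of Lemma 2.1***: Integrating (2.3) bounds $\int\mathfrak e$, and so $\int|F_A^+|^2\le c_0r^2$. The first bullet follows because $\int(|F_A^-|^2-|F_A^+|^2)$ depends only on $E$.

Since $dF_A=0$, equations (2.1) and (2.6) give $d^\dagger F_A=2d^\dagger F_A^+=-r^2J+2d^\dagger\omega$. Apply $d$, and use (2.6) and the Weitzenböck formula for 2-forms:

$$\Delta F_A=2r^2|a|^2F_A+O\big(|F_A|+r^2|\nabla a|^2+r^2|a|^2+1\big).$$

By Kato's inequality and (2.3), the function $w=r^{-2}|F_A|+c_1|a|^2+1$ obeys $\Delta w\ge-c_0w$ for a suitable constant $c_1$. Its integral is bounded, so the mean value inequality gives the second bullet.

For the third, let $f=(|a|^2+s^2)^{1/2}$. At a given point, choose the frame so that $df$ is a multiple of $e^1$. By (2.1), $|\nabla_1a|^2\le3\sum_{j>1}|\nabla_ja|^2$. This gives the familiar refined Kato inequality $|df|^2\le|\nabla_1a|^2\le\frac34|\nabla a|^2$. Then (2.3) implies $\Delta f\ge\mathfrak e/(4f)-c_0|a|$, and so $\int\mathfrak e/f\le c_0$. Finally, $f\le2s$ where $|a|\le s$. ∎

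# 3. The Hölder estimate

This section proves the central estimate.

**Proposition 3.1**: *There are constants $\alpha>0$ and $\kappa$ such that $Q$ and $|a|$ have $C^{0,\alpha}$ norm at most $\kappa$ for every solution to (1.1).*

Fix $p\in X$ and let $B_\rho$ be the ball of radius $\rho$ about $p$. For $\rho\le c_0^{-1}$, put

$$\mathcal E(\rho)=\rho^{-2}\int_{B_\rho}(\mathfrak e+|a|^2),\qquad M(\rho)=\sup_{B_{4\rho}}|a|.$$

## a) Two upper bounds

**Lemma 3.2**: *There is a constant $\kappa$ such that $\mathcal E(\rho)\le\kappa M(\rho)^2$ and $\mathcal E(\rho)\le\kappa r\rho$.*

***Proof of Lemma 3.2***: For the first bound, integrate (2.3) against a cutoff function. That bound implies the second when $\rho\ge\rho_1:=(c_0r)^{-1}$.

For smaller $\rho$, rescale at $(p,\rho_1)$ with height 1. By Lemma 2.1, $a$ and $F_A$ are bounded on $B_2$, and hence so is $A$ in a radial gauge. The Dirac equation then bounds $a$ in $L^8_1(B_1)$, so $\mathfrak e$ is bounded in $L^4(B_1)$. Hölder's inequality gives $s^{-2}\int_{B_s}(\mathfrak e+|a|^2)\le c_0s$ for $s\le1$. Take $s=\rho/\rho_1$. ∎

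## b) Decay of the energy

**Lemma 3.3**: *There are constants $\theta,\delta\in(0,\frac18)$ such that $\mathcal E(\theta\rho)\le\frac12\mathcal E(\rho)$ whenever*

$$\rho\le\delta,\qquad M(\theta\rho)\ge(1-\delta)M(\rho),\qquad r\rho M(\rho)\ge\delta^{-1}.$$

***Proof of Lemma 3.3***: Fix $\theta<\frac18$. Consider any sequence of solutions, points and radii that satisfy the three conditions with $\delta\to0$. It suffices to show that, along a subsequence,

$$\mathcal E(\theta\rho)\le\big(c_0\theta^2+o(1)\big)\mathcal E(\rho),\tag{3.1}$$

with $c_0$ independent of $\theta$. Rescale at $(p,\rho)$ with height $M(\rho)$. Then $|a|\le1$ on $B_4$, $r\to\infty$, and $\mathfrak R=O(\rho^2)$. Put

$$\epsilon^2=\mathcal E(\rho)/M(\rho)^2=\int_{B_1}(\mathfrak e+\rho^2|a|^2).$$

<u>Step 1</u>: *The energy is small.* The function $1-|a|^2$ is nonnegative on $B_4$, its Laplacian is at most $c_0\rho^2$, and its infimum on $B_1$ is at most $2\delta$. By the weak Harnack inequality, $\int_{B_2}(1-|a|^2)\to0$. Integrating (2.3) against a cutoff function now shows that $\epsilon\to0$. The definition of $\epsilon$ also gives

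$$\rho\le c_0\epsilon,\qquad \|\mu\|_{L^2(B_1)}\le\epsilon/r=o(\epsilon).\tag{3.2}$$

<u>Step 2</u>: *$Q$ is nearly harmonic.* By (2.2), $|\Delta Q|\le c_0r^2|a|^2|\mu|+|G|$. Integrate (2.5) against a cutoff function to get

$$\int_{B_{1/2}}|\Delta Q|\le c_0\int_{B_1}(|\mu|+|G|)=o(\epsilon).$$

View $Q$ as a matrix valued function, and let $\bar Q$ be its mean on $B_1$. The functions $(Q-\bar Q)/\epsilon$ have $L^2_1(B_1)$ norm at most $c_0$. A subsequence converges weakly in $L^2_1$ and strongly in $L^2$ to a function $q$. This $q$ is harmonic on $B_{1/2}$, since the errors from the metric and from $\nabla$ are $O(\rho^2/\epsilon)=o(1)$. Hence $|q-q(0)|\le c_0\theta$ on $B_{2\theta}$. The constant Hermitian matrices $P=\bar Q+\epsilon q(0)$ therefore obey

$$\mathrm{tr}\,P\to1,\qquad\int_{B_{2\theta}}|Q-P|^2\le\big(c_0\theta^6+o(1)\big)\epsilon^2.\tag{3.3}$$

<u>Step 3</u>: *The Caccioppoli inequality.* Consider the vector field

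$$W_i=\tfrac12(\mathrm{tr}\,P)\nabla_i|a|^2+\mathrm{Re}\,\mathrm{tr}(P\sigma_{ij}\nabla_jQ).$$

The Dirac equation gives

$$\mathrm{tr}(Q\sigma_{ij}\nabla_jQ)=-|a|^2\langle a,\nabla_ia\rangle+\langle a,\sigma_{ij}a\rangle\langle\nabla_ja,a\rangle.$$

So if $P$ is replaced by $Q$ in the formula for $W$, only a term of size $|\mu||a||\nabla a|$ survives. Since the formula is linear in $P$,

$$|W|\le c_0\big(|Q-P|+|\mu|\big)|\nabla a|.$$

On the other hand, $\sigma_{ij}\nabla_i\nabla_jQ=\frac12\sigma_{ij}[\mathcal R^\nabla_{ij},Q]$, which does not involve $F_A$. Both this term and $\nabla P$ are $O(\rho^2)$. Thus (2.3) gives

$$\mathrm{div}\,W\ge\tfrac12\mathfrak e-c_0\rho^2.$$

Multiply by $\eta^2$, where $\eta$ is a cutoff function supported in $B_{2\theta}$ and equal to 1 on $B_\theta$. Integration by parts and the Cauchy–Schwarz inequality give

$$\int_{B_\theta}(\mathfrak e+\rho^2|a|^2)\le c_0\theta^{-2}\int_{B_{2\theta}}\big(|Q-P|^2+|\mu|^2\big)+c_0\rho^2\theta^4.$$

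Divide by $\theta^2$ and insert (3.2) and (3.3). The result is (3.1). ∎

## c) Proof of Proposition 3.1

Choose $m$ with $(1-\delta)^m\le\frac12\theta^2$, and set

$$\Psi(\rho)=\mathcal E(\rho)\cdot M(\rho)^m\cdot\min\big(1,\delta r\rho M(\rho)\big)^3.$$

We claim that $\Psi(\theta\rho)\le\frac12\Psi(\rho)$ for all $\rho\le\delta$. In passing from $\rho$ to $\theta\rho$, the first factor is multiplied by at most $\theta^{-2}$, and the other two do not grow. There are three cases.

- If $M(\theta\rho)\le(1-\delta)M(\rho)$, the second factor is multiplied by at most $\frac12\theta^2$.
- If $\delta r\rho M(\rho)\le1$, the third factor is multiplied by at most $\theta^3$.
- Otherwise, the first factor is at least halved, by Lemma 3.3.

This proves the claim, and so $\Psi(\theta^k\delta)\le c_02^{-k}$.

Since $M\le c_0$, Lemma 3.2 shows that each of $1$, $M$ and $r\rho$ is at least $c_0^{-1}\mathcal E$. Therefore $\mathcal E^{m+7}\le c_0\Psi$. It follows that $\mathcal E(\rho)\le c_0\rho^{2\alpha}$ for some $\alpha>0$, first for $\rho=\theta^k\delta$ and then for all $\rho\le\delta$. Both $|\nabla Q|$ and $|d|a||$ are at most $c_0|\nabla a|$, so Morrey's lemma completes the proof. ∎

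# 4. Convergence

Return to the sequence in Theorem 1.1. By Proposition 3.1, we may assume that $Q_n$ converges uniformly to a limit $Q_\infty$, and that $(\mathrm{tr}\,Q_\infty)^{1/2}$ is Hölder continuous. Let $Z$ be the zero set of $Q_\infty$ and let $U=X-Z$. The set $U$ is open, and it is nonempty because $\int\mathrm{tr}\,Q_\infty=1$.

## a) Higher derivatives

**Proposition 4.1**: *The sequences $Q_n$ and $r_n^2\mu_n$ are bounded in every $C^k$ norm on each compact subset of $U$.*

***Proof of Proposition 4.1***: Drop the index $n$, and work in an open set on which $|a|\ge\lambda>0$ for all large $n$. By (2.7), $G$ is a polynomial in $Q$, $\nabla Q$ and $(\mathrm{tr}\,Q)^{-1}$ whose coefficients are smooth and independent of $r$. It has degree two in $\nabla Q$.

Let $q\ge2$ be an even integer. If $y$ has compact support in our open set, then

$$\Delta y=2r^2|a|^2y+f\quad\Longrightarrow\quad 2\lambda^2\|r^2y\|_q\le\|f\|_q.\tag{4.1}$$

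To see this, pair the equation with $|y|^{q-2}y$ and integrate.

<u>Step 1</u>: Let $\eta$ be a cutoff function supported in a ball of small radius $\rho$, and put $I=\big\|\eta^2|\nabla Q|^2\big\|_q$. In this step $c$ may depend on $q$ and $\lambda$, while $C$ may also depend on $\eta$.

Apply (4.1) to $y=\eta^2\mu$, using (2.4). This gives $\|\eta^2r^2\mu\|_q\le cI+C$. By (2.2), $\Delta(\eta^2Q)$ obeys the same kind of bound. The $L^q$ elliptic estimate then gives

$$\|\eta^2\nabla^2Q\|_q\le cI+C.$$

Let $P$ be the radially parallel extension of the value of $Q$ at the center of the ball. Then $|\nabla P|\le c$, and $|Q-P|\le c\rho^\alpha$ by Proposition 3.1. In $I^q=\int\eta^{2q}|\nabla Q|^{2q}$, write one factor $\nabla Q$ as $\nabla(Q-P)+\nabla P$ and integrate the first term by parts:

$$I^q\le c\rho^\alpha I^{q-1}\|\eta^2\nabla^2Q\|_q+CI^{q-1/2}.$$

For small $\rho$, the last two inequalities give $I\le C$. This proves the case $k=0$ of the following statement:

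$$Q\text{ is locally bounded in }L^q_{k+2},\text{ and }r^2\mu\text{ in }L^q_k,\text{ for every }q<\infty.\tag{4.2}$$

<u>Step 2</u>: Assume (4.2) for some $k$. Then $G$ is locally bounded in every $L^q_{k+1}$. Differentiate (2.4) $k+1$ times and apply (4.1) to $y=\eta\nabla^{k+1}\mu$. The terms of $f$ involve $\nabla^{k+1}G$, derivatives of $\mu$ of order at most $k+2$, and products $\nabla^j|a|^2\otimes r^2\nabla^{k+1-j}\mu$ with $j\ge1$. All of these are bounded in $L^q$.

So $r^2\mu$ is locally bounded in every $L^q_{k+1}$. By (2.2), $Q$ is then locally bounded in every $L^q_{k+3}$. This is (4.2) for $k+1$. ∎

## b) The limit

**Proposition 4.2**: *There is a Hermitian line bundle $\hat E\to U$, with a smooth Hermitian connection $\hat A$ and a smooth section $v$ of $\mathbb S^+\otimes\hat E$, such that:*

- *Items a)–d) and the last sentence of Theorem 1.1 hold.*
- *There are unitary isomorphisms $h_n:E\to\hat E$, defined on any given compact subset of $U$ once $n$ is large, with $(h_n(A_n),h_na_n)\to(\hat A,v)$ in $C^\infty$ on compact subsets.*

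***Proof of Proposition 4.2***: On $U$, the limit $Q_\infty$ is smooth, nonnegative and of rank one. Let $\hat E$ be the dual of its image. Let $v$ be $(\mathrm{tr}\,Q_\infty)^{1/2}$ times the tautological section of $\mathbb S^+\otimes\hat E$, so that $v\otimes v^\dagger=Q_\infty$. Item a) holds by construction.

The contraction $a_n^\dagger v$ is a section of $\mathrm{Hom}(E,\hat E)$. Where it is nonzero, put $h_n=a_n^\dagger v/|a_n^\dagger v|$. Then

$$b_n:=h_na_n=\big(\mathrm{tr}(Q_nQ_\infty)\big)^{-1/2}Q_nv,$$

which converges smoothly to $v$ by Proposition 4.1. If $A_0$ is any Hermitian connection on $\hat E$, then (2.7) gives

$$h_n(A_n)-A_0=|b_n|^{-2}\langle b_n,\,T^{(n)}b_n-\nabla_{A_0}b_n\rangle,$$

where $T^{(n)}$ is formed from $Q_n$. The right side converges smoothly, and this defines $\hat A$.

Passing to the limit gives $D_{\hat A}v=0$ and $\mu(v)=0$. The identities (2.6) use only the Dirac equation, so they hold for $(\hat A,v)$. The first expresses $J$ through derivatives of $\mu$, so $J=0$. The second then gives Item d).

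It remains to treat the norms. On the compact set $\{|v|\ge s\}$, the functions $|\nabla a_n|$ and the forms $d|a_n|$ converge uniformly. On its complement, $|a_n|\le2s$ for large $n$, so Lemma 2.1 bounds the integrals of their squares by $c_0s$. By Fatou's lemma, their limits on $U$, extended by zero, obey the same bound. Letting $s\to0$ gives Item b) and convergence in $L^2(X)$. ∎

# 5. The set $Z$ is nowhere dense

## a) A differential inequality

In this subsection, $A$ is any Hermitian connection on a line bundle and $u$ is any smooth spinor. Fix $p\in X$. Let $t=\mathrm{dist}(p,\cdot)$, restricted to $t\le t_0=c_0^{-1}$, and let $Y=\frac12\nabla t^2$. Define

$$(x,y)_t=t^{-3}\,\mathrm{Re}\int_{\partial B_t}\langle x,y\rangle,\qquad S=-Y_i\sigma_{ij}\nabla_j .$$

Then $\nabla_Y-S=\mathfrak c^\dagger(Y)D_A$. The operator $S$ is formally self-adjoint and commutes with functions of $t$, so it is symmetric for each $(\,,)_t$. Put $\Xi=|D_Au|^2+|F_A||\mu(u)|$ and

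$$H=\|u\|_t^2,\qquad N=\frac{(u,Su)_t}{H},\qquad \xi=\frac1{tH}\int_{\partial B_t}\Xi.$$

The divergence theorem for the vector field $-\mathrm{Re}\langle u,\sigma_{ij}\nabla_ju\rangle$ gives

$$t^2NH=\int_{B_t}\big(|\nabla u|^2+\langle u,\mathfrak R_0u\rangle+O(\Xi)\big).\tag{5.1}$$

**Lemma 5.1**: *There is a constant $\kappa$ such that, where $H>0$,*

- *$|tH'/H-2N|\le\kappa t^2+2\xi^{1/2}$,*
- *$tN'\ge\frac1{2H}\|Su-Nu\|_t^2-\kappa t^2(1+|N|)-\kappa\xi$.*

*The terms with $t^2$ are absent if the metric and the Clifford module are flat.*

***Proof of Lemma 5.1***: We have $\nabla_iY_j=\delta_{ij}+O(t^2)$. The function $\zeta=\frac12(\mathrm{div}\,Y-4)$ is $O(t^2)$, and $d\zeta=O(t)$. Let $K=\nabla_Y+\zeta$. Then $t\frac d{dt}(x,y)_t=(Kx,y)_t+(x,Ky)_t$. Also $Ku=Su+f$, where $\|f\|_t\le(c_0t^2+\xi^{1/2})H^{1/2}$. This gives the first bullet.

Since $S$ is symmetric and $(u,Su-Nu)_t=0$,

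$$tN'H=2(Ku,Su-Nu)_t+(u,[K,S]u)_t\ge\|Su-Nu\|_t^2-\|f\|_t^2+(u,[K,S]u)_t.$$

The commutator is

$$[K,S]=Y_i\sigma_{ij}\Big((\nabla_jY_k-\delta_{jk})\nabla_k+Y_k(F_A+\mathcal R^\nabla)_{jk}+\nabla_j\zeta\Big).$$

Because $F_A$ acts by scalars, it contributes at most $c_0t^2|F_A||\mu(u)|$ to $|\langle u,[K,S]u\rangle|$. So, with $y=t\|\nabla u\|_tH^{-1/2}$ and a constant $c_1$,

$$tN'\ge H^{-1}\|Su-Nu\|_t^2-c_1t^2y-c_0(t^2+\xi).$$

Let $z=1+|N|$. Differentiating (5.1) and using the first bullet gives $y^2\le tN'+c_0(z^2+\xi)$. Hence

$$y\le z+y^2/z\le tN'/z+c_0(z+\xi).$$

Substitute this, move the term with $N'$ to the left, and divide by $1+c_1t^2/z\in[1,2]$. ∎

## b) The frequency of the limit

Define $H(p,t)$ using $|v|$, and define $N(p,t)$ by (5.1) with $u=v$ and $\Xi=0$.

**Proposition 5.2**: *The set $U$ is connected and dense. The function $H$ is positive, and $N$ is continuous and bounded above on $X\times(0,t_0]$. The inequalities of Lemma 5.1 hold for $v$ in the sense of distributions, with $\xi=0$.*

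***Proof of Proposition 5.2***: Let $U'$ be a component of $U$. Let $v'$ equal $v$ on $U'$ and 0 elsewhere. Fix a smooth function $\chi$ that is 0 on $[0,\frac12]$ and 1 on $[1,\infty)$. The spinor $u=\chi(|v|/s)v'$ is smooth and supported in $U$, so Lemma 5.1 applies to it. Moreover $\mu(u)=0$.

As $s\to0$, we have $u\to v'$ uniformly. Also $\nabla u\to\nabla v'$ in $L^2$, since the difference is at most $c_0|\nabla v|$ and is supported where $0<|v|\le s$. In particular $\int\Xi\to0$. By (5.1), the inequalities of Lemma 5.1 pass to $v'$, with $\xi=0$, wherever its function $H$ is positive.

Suppose that $\mathrm{dist}(p,U')<t_0$. Then $H(t_1)>0$ for some $t_1<t_0$. Let $(t_2,t_1]$ be the largest interval ending at $t_1$ on which $H>0$. The second inequality bounds $N$ from above on this interval. The first then gives $H\ge C^{-1}t^{C}$ there, for some $C$. So $t_2=0$, and $p$ lies in the closure of $U'$.

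That closure is therefore open, and so it equals $X$. Thus $U'=U$ and $U$ is dense. Finally, $N(\cdot,t_0)$ is continuous on $X$, so the upper bound for $N$ is uniform. ∎

# 6. The flux around $Z$

Let $\Sigma$ be a piecewise smooth 2-chain with boundary in $U$. Its *flux* is the sequence $\int_\Sigma iF_{A_n}$. The curvatures converge on $U$, so whether the flux is bounded depends only on the class of $\Sigma$ relative to $U$. The following is what we need in order to define gauge transformations on all of $U$.

**Proposition 6.1**: *Every such chain has bounded flux.*

The proof, in Section 6c, rescales a counterexample until $Z$ is a plane and then follows the flux down to a scale that is too small to carry it.

## a) Blow-ups

The estimates of Sections 2–4 used the compactness of $X$ and the normalization of $a$ only to bound

$$\int\big(|a|^2+r^{-2}|F_A|^2\big).\tag{6.1}$$

Indeed, insert cutoff functions in the integrals in the proof of Lemma 2.1. A bound for (6.1) on a ball then gives all of these estimates on any smaller concentric ball. This holds uniformly for rescaled solutions with $r\ge1$.

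A *blow-up* is a sequence of rescaled solutions, with radii tending to 0 and with $r\to\infty$, such that (6.1) is bounded on each ball in $\mathbb R^4$ and $Q$ converges locally uniformly to a limit that is not identically zero.

A blow-up has its own $(\hat A,v)$, $Z$ and $U$, and Sections 4 and 5 apply to them locally. The limiting geometry is flat, so $tH'=2NH$ and $N(p,\cdot)$ is nondecreasing. Since $|v|^2$ is subharmonic, $\lim_{t\to\infty}N(p,t)$ is the growth exponent of $\sup_{B_t(p)}|v|$. It is therefore independent of $p$. We call it the *degree* of the blow-up.

**Lemma 6.2**: *There is a constant $\beta>0$ such that:*

- *If $r\ge1$ and (6.1) is at most $c_0$ on $B_1$, then $r\|\mu\|_{L^2(B_{1/2})}\le c_0r^{-\beta}$. Hence $\int_{B_{1/2}}|F_A||\mu|\le c_0r^{-\beta}$.*
- *For the original sequence, and for any blow-up, $r^{-1}F_A\to0$ locally in $L^2$.*

***Proof of Lemma 6.2***: On $B_{3/4}$, the form $\mu$ is bounded in $C^{0,\alpha}$ and has $L^2$ norm at most $c_0/r$. So $|\mu|\le c_0r^{-\gamma}$ on $B_{1/2}$, where $\gamma=\alpha/(\alpha+2)$. By (2.5), $\int_{B_{1/2}}r^2|a|^2|\mu|\le c_0$. Use these bounds where $|a|>s$, and Lemma 2.1 where $|a|\le s$:

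$$\int_{B_{1/2}}r^2|\mu|^2\le c_0(s+s^{-2}r^{-\gamma}).$$

Taking $s=r^{-\gamma/3}$ proves the first bullet.

The forms $\phi=r^{-1}F_A$ are closed and locally bounded in $L^2$, and $\phi^+\to0$ by the first bullet. Any weak limit is closed and anti-self-dual, hence smooth. It vanishes on the dense set $U$, so it is zero. Thus $\phi$ and $(d+d^\dagger)\phi=2d^\dagger\phi^+$ both tend to zero locally in $L^2_{-1}$. The elliptic estimate for $d+d^\dagger$ gives the second bullet. ∎

By (5.1) and the first bullet, the frequency functions of the solutions converge to that of $v$, locally uniformly in $p$ and $t>0$.

New blow-ups come from the following *diagonal construction*. For each $i$, let $v_i$ be the limit of the original sequence or of some blow-up. Take points $p_i$ and radii $t_i\to0$. Suppose that the frequency of $v_i$ obeys

$$N(p_i,t)\le\ell+o(1)\quad\text{for }t\le R_it_i,\quad\text{where }R_i\to\infty.$$

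Rescale $v_i$ at $(p_i,t_i)$ so that $\sup_{B_1}|v_i|=1$. By Proposition 5.2 and (2.3), $\sup_{B_R}|v_i|\le CR^{\ell+o(1)}$ for each fixed $R\ge1$.

Now rescale the $n(i)$-th term of the $i$-th sequence in the same way. If the $n(i)$ are large enough, a subsequence of these solutions is a blow-up; Lemma 6.2 supplies the curvature bound. Its degree is at most $\ell$, and its function $|v|$ is the locally uniform limit of the rescaled $|v_i|$.

## b) Small loops

**Lemma 6.3**: *For each $\ell$ there is a constant $L$ with the following property. Suppose that the original sequence, or a blow-up, has $N\le\ell$ for $t\le t_0$ and has a chain $\Sigma$ with unbounded flux. Then for every small $t$ there are a point $p\in\Sigma$ and a loop in $B_{Lt}(p)$ such that:*

- *The loop has length at most $Lt$, and $|v|\ge L^{-1}\sup_{B_t(p)}|v|$ along it.*
- *The cone on the loop has unbounded flux.*

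***Proof of Lemma 6.3***: For each point $y$, choose a maximum point $y'$ of $|v|$ in the closed ball of radius $t$ about $y$. We claim that there is a constant $L_0=L_0(\ell)$ for which the following holds. If $\mathrm{dist}(y,z)\le t\le L_0^{-1}$, then $y'$ and $z'$ are joined by a path of length at most $L_0t$ along which $|v|\ge L_0^{-1}\sup_{B_{2t}(y)}|v|$.

If not, take counterexamples with $L_0\to\infty$ and apply the diagonal construction at $(y,t)$. The set $U$ of the resulting blow-up is dense, so it contains the limits of $y'$ and $z'$. It is also connected, so these limits are joined by a path in $U$. Extending this path by two short segments gives a contradiction for large $L_0$.

Now subdivide $\Sigma$ into triangles of diameter at most $t$. Replace each vertex $y$ by $y'$, each edge by a path as above, and each triangle by the cone on the resulting loop. Points move by at most $c_0L_0t$, so the relative class is unchanged when $t$ is small. Hence one of the cones has unbounded flux. Let $p$ be a vertex of its triangle, and take $L=4L_0$. ∎

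Call a blow-up *bad* if it has a chain with unbounded flux. Suppose that we apply the diagonal construction at points and radii given by Lemma 6.3, with a common $L$. We can choose $n(i)$ so that the flux through the $i$-th cone exceeds $i$ in absolute value. A subsequence of the rescaled loops converges uniformly, with bounded length, to a loop in the new set $U$. These loops are then homotopic to a fixed polygon through homotopies of bounded area in a compact subset of $U$. So the new blow-up is bad.

## c) Proof of Proposition 6.1

Suppose that the proposition is false.

<u>Step 1</u>: *A minimal bad blow-up.* The construction just described, applied to the original sequence, gives a bad blow-up of finite degree. Let $\ell$ be the infimum of the degrees of bad blow-ups. The same construction, applied to a minimizing sequence of them, shows that $\ell$ is attained.

<u>Step 2</u>: *Every bad blow-up of degree $\ell$ has $|v|=c\,\mathrm{dist}(\cdot,V)^\ell$ for an affine 2-plane $V$. Moreover $\ell>0$, and $\hat A$ is flat with holonomy $\pm1$.*

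Let $\Sigma$ have unbounded flux. Apply Lemma 6.3 with $t_i\to0$, and assume that the points $p_i$ converge to $p\in\Sigma$. Since $N$ is continuous and nondecreasing in $t$, the resulting bad blow-up has degree at most $N(p,0+)$. By minimality, $N(p,\cdot)\equiv\ell$. The second inequality of Lemma 5.1 then gives

$$\nabla_{x-p}\,v=\ell v\quad\text{at every }x\in U.\tag{6.2}$$

The points $p$ that satisfy (6.2) form an affine subspace. It meets every small translate of $\Sigma$, because these also have unbounded flux. So it contains a 2-plane $V$.

Let $(s,\varphi)$ be polar coordinates normal to $V$, and let $\sigma$ be the endomorphism $\sigma_{12}$ of the normal plane. By (6.2), $v$ is parallel in the directions of $V$, and $s\nabla_sv=\ell v$. The Dirac equation then gives $\nabla_\varphi v=\ell\sigma v$. So the multivalued section $w=s^{-\ell}e^{-\ell\varphi\sigma}v$ is parallel on the connected, dense set $U-V$.

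It follows that $\hat A$ is flat there and that $|v|=cs^\ell$. A bad blow-up has $Z\ne\emptyset$, so $\ell>0$ and $Z=V$. Going once around $V$ multiplies $w$ by $e^{-2\pi\ell\sigma}=\cos2\pi\ell-\sigma\sin2\pi\ell$, and this must agree with multiplication by the holonomy. Since $\langle w,\sigma w\rangle=0$, the holonomy is real.

<u>Step 3</u>: *A chain of balls.* Fix a bad blow-up of degree $\ell$, centered at a point of its plane. By Step 2, along a subsequence the flux through any fixed normal disc about that point is $\pi k_n+o(1)$, where the $k_n$ are integers and $|k_n|\to\infty$. From here on, constants may depend on $\ell$.

Fix a small $\epsilon=\epsilon(\ell)$. Call a ball *planar* for the $n$-th solution if its rescaling to $B_1$, with $\sup_{B_1}|a|=1$, satisfies the following for some 2-plane $V$ through 0:

- $\big||a|-\mathrm{dist}(\cdot,V)^\ell\big|\le\epsilon$ on $B_1$.
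- $r\ge1$ and $\int_{B_1}|F_A|^2\le r^2$.
- The flux through $V^\perp\cap B_{1/2}$, suitably oriented, is within 1 of $\pi k_n$.

Consider chains of planar balls with radii $4^{-j}$ and centers $x_j$, for $j=0,\dots,m$, such that $x_0=0$ and $\mathrm{dist}(x_j,x_{j+1})\le\frac184^{-j}$. Let $r_{(j)}$ be the rescaled value of $r$ on the $j$-th ball. The balls are nested, and the first bullet makes consecutive heights comparable, so

$$c_0^{-1}r_{(j)}\le r_{(j+1)}\le\tfrac14r_{(j)}.\tag{6.3}$$

In particular, for each large $n$ there is a longest chain. Choose one, and let $m=m_n$ be its last index.

For fixed $j$, the ball $B_{4^{-j}}(0)$ is planar when $n$ is large, by Lemma 6.2. So $m_n\to\infty$. Also $r_{(m)}\to\infty$, because the pointwise bound $|F_A|\le c_0r^2$ and the third bullet give $|k_n|\le c_0r_{(m)}^2$.

Rescale the last ball to $B_1$. For each fixed $i$, the ball with index $m-i$ contains the new $B_{4^i/2}$ and bounds (6.1) there, by (6.3). So a subsequence is a new blow-up. We may assume that the planes of the last balls converge to a plane $V$. The boundary of $V^\perp\cap B_{1/2}$ lies in the new set $U$, so the third bullet shows that the new blow-up is bad.

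<u>Step 4</u>: *The new blow-up has degree $\ell$.* Apply Lemma 5.1 to $u=a_n$ with center $x_m$, in the units of the first blow-up. We have $\mathrm{dist}(x_m,x_j)\le\frac164^{-j}$. So the spheres about $x_m$ with radii in $I_j=[4^{-j-2},4^{-j-1}]$ lie in the inner half of the $j$-th ball.

In the rescaling of that ball, the first bullet gives $H\ge c_0^{-1}$ on these spheres. The function $\xi$ is scale invariant, so Lemma 6.2 gives

$$\sum_{j=0}^m\int_{I_j}\xi\,\frac{dt}t\le c_0\sum_{j=0}^m r_{(j)}^{-\beta}\le c_0r_{(m)}^{-\beta}\longrightarrow0.$$

The coefficient of the $t^2$ terms in Lemma 5.1 also tends to zero, because of the rescaling. Finally, the frequency at radius $\frac14$ is at most $\ell+o(1)$, since the first blow-up has degree $\ell$.

Integrating the second inequality of Lemma 5.1 therefore bounds the frequency by $\ell+o(1)$ on $[4^{-m-2},\frac14]$. So the new blow-up has degree at most $\ell$, and hence exactly $\ell$.

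<u>Step 5</u>: *The chain can be extended.* By Step 2, the new limit has $|v|=c\,\mathrm{dist}(\cdot,V')^\ell$ for an affine plane $V'$. This function is within $\epsilon$ of $\mathrm{dist}(\cdot,V)^\ell$ on $B_1$. For small $\epsilon$, it follows that $V'$ contains a point $x'$ with $|x'|<\frac18$, and that $V'$ links the boundary of $V^\perp\cap B_{1/2}$ once.

The holonomy is $\pm1$, so the flux through the disc of the last ball is within $o(1)$ of $\pi\mathbb Z$. It is also within 1 of $\pi k_n$, so it equals $\pi k_n+o(1)$. Since $\hat A$ is flat, the same holds for the disc of radius $\frac18$ normal to $V'$ at $x'$.

Together with Lemma 6.2, this shows that $B_{1/4}(x')$ is planar for large $n$. That contradicts the choice of a longest chain. ∎

# 7. Proof of Theorem 1.1

By Propositions 4.2 and 5.2, it remains only to identify $\hat E$ with $E|_U$ and to extend the maps $h_n$ over $U$.

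## a) Winding numbers

Choose loops in $U$ that give a basis for the image of $H_1(U;\mathbb Q)$ in $H_1(X;\mathbb Q)$. The winding numbers of maps $X\to S^1$ along these loops form a lattice of full rank. After applying automorphisms of $E$ over $X$, we may therefore assume that $A_n-A_1$ has bounded integrals along these loops.

For any loop in $U$, some nonzero multiple differs from a combination of the chosen loops by the boundary of a chain in $X$. By Stokes's theorem and Proposition 6.1, $A_n-A_1$ has bounded integrals along that loop too.

Exhaust $U$ by compact submanifolds $K_j$, with $K_j\subset\mathrm{int}\,K_{j+1}$. Fix $j$ and an index $m$ such that $h_m$ is defined on $K_j$. The maps $w_n=h_m^{-1}h_n:K_j\to S^1$ obey

$$w_n^{-1}dw_n=(A_n-A_m)-\big(h_n(A_n)-h_m(A_m)\big).$$

So their winding numbers along each loop are bounded. Since $H_1(K_j;\mathbb Z)$ is finitely generated, the $w_n$ lie in finitely many homotopy classes. Pass to a diagonal subsequence and relabel it, so that $h_n$ is defined on $K_n$ and is homotopic to $h_j$ on $K_j$ for all $n\ge j$.

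## b) The automorphisms

Let $\eta_j$ be a cutoff function that is equal to 1 on $K_{j-1}$ and supported in $\mathrm{int}\,K_j$. We define isomorphisms $\tilde h_j$ over $K_j$, homotopic to $h_j$, starting from $\tilde h_1=h_1$. Given $\tilde h_j$, write $h_{j+1}=e^{if}\tilde h_j$ on $K_j$ with $f$ real, and set $\tilde h_{j+1}=e^{-i\eta_jf}h_{j+1}$.

Then $\tilde h_{j+1}=\tilde h_j$ on $K_{j-1}$. So these maps stabilize to a smooth unitary isomorphism $h:E|_U\to\hat E$. Use $h$ to regard $\hat A$ and $v$ as a connection on $E|_U$ and a section of $(\mathbb S^+\otimes E)|_U$.

On $K_{n-1}$, the automorphism $h^{-1}h_n$ is null-homotopic, so it equals $e^{if_n}$ with $f_n$ real. Define $g_n=\exp(i\eta_{n-1}f_n)$. This is a smooth Hermitian automorphism of $E|_U$, and it equals $h^{-1}h_n$ on $K_{n-2}$. By Proposition 4.2, $(g_n(A_n),g_na_n)\to(\hat A,v)$ in $C^\infty$ on compact subsets of $X-Z$. ∎

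# References

[Al] F. J. Almgren, *Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents*, in Minimal Submanifolds and Geodesics, North-Holland, 1979.

[CS] Y. Chen and M. Struwe, *Existence and partial regularity results for the heat flow for harmonic maps*, Math. Z. 201 (1989).

[GH] M. Giaquinta and S. Hildebrandt, *A priori estimates for harmonic mappings*, J. Reine Angew. Math. 336 (1982).

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] A. Haydys, *The infinitesimal multiplicities and orientations of the blow-up set of the Seiberg–Witten equation with multiple spinors*, arXiv:1607.01763.

[HL] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, Courant Lecture Notes 1, 2nd ed., 2011.

[HNS] S. Hohloch, G. Noetzel and D. Salamon, *Hypercontact structures and Floer homology*, Geom. Topol. 13 (2009).

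[HW] A. Haydys and T. Walpuski, *A compactness theorem for the Seiberg–Witten equation with multiple spinors in dimension three*, arXiv:1406.5683.

[LPZ] Y. Li, D. Parise and Y. Zhang, *On the regularity of branching loci for $\mathbb Z_2$-harmonic spinors*, arXiv:2611.21174.

[P] G. J. Parker, *Concentrating Dirac operators and generalized Seiberg–Witten equations*, arXiv:2307.00694.

[S] L. Simon, *Theorems on Regularity and Singularity of Energy Minimizing Maps*, Birkhäuser, 1996.

[T1] C. H. Taubes, *On the behavior of sequences of solutions to U(1) Seiberg–Witten systems in dimension 4*, arXiv:1610.07163.

[T2] C. H. Taubes, *The zero loci of $\mathbb Z/2$ harmonic spinors in dimension 2, 3 and 4*, arXiv:1407.6206.

[T3] C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996).

[Th] O. Thakar, *Compact multi-monopole moduli spaces on Kähler surfaces*, arXiv:2609.38595.

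[WZ] T. Walpuski and B. Zhang, *On the compactness problem for a family of generalized Seiberg–Witten equations in dimension three*, arXiv:1904.03749.
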